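\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{hyp}{Hypothesis}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\del}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bu}{\mathbf u}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}

\title{\bf Low regularity well-posedness for quasi-linear and fully nonlinear Schr\"odinger equations on the circle}
\author{Claude}
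\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that quasi-linear Schr\"odinger equations in divergence form on the circle are locally well-posed for large data in $H^s$, $s>9/4$, and that fully nonlinear ones are locally well-posed for $s>13/4$. Uniqueness is unconditional. Besides ellipticity, the only structural assumption is the vanishing of one integral. It holds for Hamiltonian equations, where the previous threshold was $7/2$, and for parity preserving ones. We also show that this assumption is necessary. The proof combines two modified energies with a Strichartz estimate on short time intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\T:=\R/2\pi\mathbb Z$. We identify $\C$ with $\R^2$ and understand all derivatives in the real sense. For $n\in\{1,2\}$ we study the Cauchy problem
\begin{equation}\label{NLS}
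\del_tu=\del_x^{2-n}\big[G(x,\bu)\big]+b(x,\bu)+P*u,\qquad u(0)=u_0,\qquad \bu:=(u,\dots,\del_x^nu),\quad x\in\T .
\end{equation}
Here $\cO\subset(\R^2)^{n+1}$ is an open convex set containing $0$, the functions $G,b\in C^\infty(\T\times\cO;\R^2)$ vanish at $\bu=0$, and $P\in L^1(\T)$ takes values in the real $2\times2$ matrices. For $n=1$ the equation is \emph{quasi-linear in divergence form}. For $n=2$ it is \emph{fully nonlinear}, and we take $b=0$.

Feola and Iandoli \cite{FI1} considered
\begin{equation}\label{FI}
\ii u_t+u_{xx}+P*u+f(u,u_x,u_{xx})=0 .
\end{equation}
They proved existence and uniqueness for large data in $H^s(\T)$, with $s$ large and not quantified, in two cases: $f$ is Hamiltonian, or $f$ preserves parity and the datum is even. Small Hamiltonian data had been treated in \cite{BHM}. The Hamiltonian result was extended to $\T^d$ in \cite{FI2}, and Iandoli \cite{Ia} lowered its threshold to $s>d/2+3$. On the circle this is $s>7/2$, which to our knowledge is the best result so far. For the particular Hamiltonian densities $|\del_xh(|u|^2)|^2$, \cite{Ia} reaches $s>5/2$.

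Some structure is needed, as the examples of Chihara \cite{Ch} and Christ \cite{Cr} show. For semilinear equations with a polynomial nonlinearity in $u,u_x$ and their conjugates, Kondo and Okamoto \cite{KO}, building on \cite{Ch}, proved that well-posedness in $H^s(\T)$, $s>5/2$, is equivalent to a nonlinear Mizohata condition. They report an independent similar result of Tsugawa, and they treat the line in \cite{KO2}. For quasi-linear equations on the line one can use local smoothing, which is absent on $\T$; see \cite{KPV,MMT}. There Ifrim and Tataru \cite{IT} reached $s>2$ for small data and cubic equations with a real coefficient $g(u,u_x)$ in front of $u_{xx}$.

We denote the last two entries of $\bu$ by $p:=\del_x^{n-1}u$ and $w:=\del_x^nu$, and we introduce the $2\times 2$ matrices
\[
A:=\del_wG,\qquad B:=\del_pG+\del_wb .
\]

\begin{hyp}[{\bf Ellipticity}]\label{H1}
On $\T\times\cO$ one has $\tr A=0$ and $\det A>0$.
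\end{hyp}

Thus $A$ has two nonzero imaginary eigenvalues. For $u\in C^n(\T)$ with $\bu(\T)\subset\cO$ we set
\[
\mu(u):=\int_\T\tr(A^{-1}B)(x,\bu(x))\,dx .
\]
Let $\cX$ be either the space of all functions on $\T$, or the space of even functions.

\begin{hyp}[{\bf Mizohata condition}]\label{H2}
For every smooth $u\in\cX$ with $\bu(\T)\subset\cO$, the right hand side of \eqref{NLS} belongs to $\cX$ and $\mu(u)=0$.
\end{hyp}

An \emph{$H^s$-solution} on a compact interval $I$ is a function $u\in L^\infty(I;H^s)\cap C(I;C^n)$, with $\bu(I\times\T)\subset\cO$, that solves \eqref{NLS} in the sense of distributions.

\begin{theo}[{\bf Local well-posedness}]\label{main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $s_0>n+5/4$ and $R_0>0$, and let $\cK_0\subset\cO$ be compact. There is $T>0$ with the following property. For every $s\geq s_0$ and every $u_0$ in
\[
\mathcal B^s:=\{u_0\in H^s\cap\cX:\ \|u_0\|_{H^{s_0}}\le R_0,\ \bu_0(\T)\subset\cK_0\},
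\]
problem \eqref{NLS} has a solution $u\in C([-T,T];H^s\cap\cX)\cap C^1([-T,T];H^{s-2})$, and it is the only $H^{s_0}$-solution with this datum. The map $u_0\mapsto u$ is continuous from $\mathcal B^s$ to $C([-T,T];H^s)$. Moreover, for $u_0,\tilde u_0\in\mathcal B^s$,
\begin{equation}\label{bounds}
\sup_{|t|\le T}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s},\qquad
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{H^{n-1}}\le C\|u_0-\tilde u_0\|_{H^{n-1}},
\end{equation}
where $C$ depends only on $s,s_0,R_0,\cK_0$ and the equation.
\end{theo}

\begin{coro}\label{cor}
Theorems 1.1 and 1.2 of \cite{FI1} hold for every $s>9/4$ in the Hamiltonian case, and for every $s>13/4$ in the parity preserving case, with continuous dependence on the datum.
\end{coro}

\begin{proof}
A Hamiltonian equation with real density $L(u,u_x)$ has the form \eqref{NLS} with $n=1$, $G=\frac\ii2\nabla_wL$ and $b=-\frac\ii2\nabla_pL$. Then $A=\frac\ii2L_{ww}$ is trace free, and $A^{-1}B=L_{ww}^{-1}(L_{wp}-L_{pw})$. This is a symmetric matrix times an antisymmetric one, so its trace vanishes.

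In the parity preserving case take $n=2$ and $G=\ii(u_{xx}+f)$. The assumption $\del_{z_3}f\in\R$ of \cite{FI1} says that $\tr A=0$. The symmetry $f(z_1,-z_2,z_3)=f(z_1,z_2,z_3)$ makes $\tr(A^{-1}B)$ odd in $x$ when $u$ is even.

In both cases the global ellipticity of \cite{FI1} gives $\det A>0$ everywhere. Without it, $\det A>0$ on a small ball $\cO$, which covers small data.
\end{proof}

Hypothesis \ref{H2} cannot be dropped.

\begin{theo}[{\bf Non-existence}]\label{nonex}
Assume Hypothesis \ref{H1} and let $s\ge n+3$. In the open set
\[
\{u_0\in H^s:\ \bu_0(\T)\subset\cO,\ \mu(u_0)\neq0\}
\]
there is a dense set of data for which \eqref{NLS} has no $H^s$-solution on $[0,T]$ or on $[-T,0]$, for any $T>0$.
\end{theo}

Hence, when $\cX$ is the space of all functions and Hypothesis \ref{H1} holds, the conclusion of Theorem \ref{main} is \emph{equivalent} to Hypothesis \ref{H2}.

We add three comments. First, Hypothesis \ref{H2} covers equations with neither of the two structures of \cite{FI1}. It holds for all data for any equation $u_t=G(x,u,u_{xx})$, since then $B=0$. The equation $u_t=\ii(1+|u|^2)u_{xx}$ is treated in \cite{FI1} for even data. It can be written with $n=1$ and $\tr(A^{-1}B)=-2\del_x\log(1+|u|^2)$, so it is well-posed for all data in $H^s$, $s>9/4$.

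Second, for $u_t=\ii u_{xx}+b(u,u_x)$ one has $\tr(A^{-1}B)=2\,{\rm Im}\,\del_{u_x}b$, with the Wirtinger derivative. This is the condition of \cite{Ch,KO}, and Theorem \ref{main} lowers the threshold $5/2$ in this case too. On the other hand, for such equations the non-existence result of \cite{KO} covers a larger range of $s$ than Theorem \ref{nonex}.

Third, the Lipschitz bound in \eqref{bounds} fails in general for $n\le s<n+1$. The equations $u_t=\ii\del_x((1+|u_x|^2)u_x)$ and $u_t=\ii(1+|u_{xx}|^2)u_{xx}$, with $n=1$ and $n=2$, have the solutions
\[
a\exp\big(\ii Nx-\ii N^2(1+a^2N^{2n})t\big).
\]
At $a=N^{-s}$, their derivative in $a$ is amplified by the factor $|1-2\ii tN^{2(n+1-s)}|$. So our threshold is within $1/4$ of the best possible one for \eqref{bounds}. We do not know what happens for $n+1\le s\le n+5/4$.

\subsection{Functional setting and ideas of the proof}

We write $\|\cdot\|_q$ for the $L^q(\T)$ norm, $L^qX$ for $L^q([0,T];X)$, and $C^\alpha$ for the H\"older spaces. The operator $\del_x^{-1}$ is the zero mean primitive of the zero mean part of a function. The heat semigroup $\cH_\tau:=e^{\tau\del_x^2}$ is the convolution on $\R$ with the Gaussian $k_\tau$. We freely use the Sobolev, Moser and Gagliardo--Nirenberg inequalities. Reversing time preserves the hypotheses, so we only consider $t\geq0$, and $T\le1$.

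The usual energy estimates involve $\del_tA$, which has the size of $w_{xx}$. Bounding it in $L^\infty$ requires $s>n+5/2$. We gain $5/4$ derivatives in two steps.

\emph{First step: modified energies.} In Section \ref{sec:en} we prove energy estimates whose growth rate is $1+\|w\|_{C^{1+\e}}^2$. This gains one derivative. The general method, namely to cancel the cubic terms by correcting the energy, is that of \cite{Kw,HITW}, and weights of gauge type appear in \cite{Ch,LP}. Two observations make it work here. For the difference of two solutions, a suitable metric leaves only non-resonant cubic terms, and these are removed by a correction built from $\cH_\tau$. For the $H^m$ norm of $w$, all cubic terms are removed by \emph{differential} corrections when $m$ is a multiple of $3$.

\emph{Second step: dispersion.} In Section \ref{sec:str} we show that every solution with $s>n+5/4$ satisfies $w\in L^4C^{1+\e}$. We flatten the leading coefficient by a diffeomorphism, as in \cite{BP,ABZ,FI1,IT}, and use Strichartz estimates on frequency dependent time intervals, as in \cite{BGT,KT}.

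In Section \ref{sec:loc} we pass to all real $s$ by the Bona--Smith method \cite{BS} with frequency envelopes, following \cite{IT2}. Section \ref{sec:non} proves Theorem \ref{nonex} by the changes of coordinates of \cite{FI1} and the one-sided smoothing mechanism used in \cite{KO}.

\section{Structure of the equation}

\subsection{The principal part}

Let $\omega(\xi,\zeta):=\pm\det(\xi,\zeta)$ on $\R^2$. For every matrix $X$,
\begin{equation}\label{om}
\omega(\xi,X\zeta)-\omega(\zeta,X\xi)=(\tr X)\,\omega(\xi,\zeta).
\end{equation}
By Hypothesis \ref{H1} the form $\omega(\cdot,A\,\cdot)$ is symmetric and definite. Since $\T\times\cO$ is connected, we can choose the sign of $\omega$ so that it is positive. Thus $A$ takes values in the \emph{convex} cone $\mathcal C$ of trace free matrices for which this form is positive definite. For $A\in\mathcal C$ set
\[
\la:=\sqrt{\det A},\qquad J:=A/\la,\qquad g(\xi,\zeta):=\omega(\xi,J\zeta).
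\]
Then $J^2=-1$, $g$ is a scalar product, and $g(\xi,A\xi)=0$. By \eqref{om} and $A^{-1}=-J/\la$,
\begin{equation}\label{skew}
g(\xi,X\zeta)-g(\zeta,X\xi)=\tr(JX)\,\omega(\xi,\zeta),\qquad \tr(JX)=-\la\tr(A^{-1}X).
\end{equation}
If a prime denotes the derivative with respect to a parameter, then
\begin{equation}\label{der}
\tr J'=\tr(J'J)=0,\qquad \tr(JA')=-2\la' .
\end{equation}
In particular the form $g'(\xi,A\zeta)=\la\,\omega(\xi,J'J\zeta)$ is symmetric.

Let $\mathbf e$ be the positive multiple of $(1,0)$ with $g(\mathbf e,\mathbf e)=1$, and set $\ell\xi:=g(\mathbf e,\xi)+\ii g(J\mathbf e,\xi)$. The real linear map $\ell:\R^2\to\C$ depends smoothly on $A$, and
\[
\ell A=\ii\la\ell,\qquad |\det\ell|=1 .
\]

Given a positive function $\la(t,x)$, we define
\begin{equation}\label{chi}
\kappa(t):=2\pi\Big(\int_\T\la^{-1/2}dx\Big)^{-1},\qquad \chi(t,x):=x+\del_x^{-1}\big(\kappa\la^{-1/2}\big).
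\end{equation}
Then $\chi(t,\cdot)$ is a diffeomorphism of $\T$ with $\la\chi_x^2=\kappa^2$. Writing $\psi\circ\chi$ for $\psi(t,\chi(t,x))$, we have
\begin{equation}\label{flat}
(\del_t-\ii\la\del_x^2)(\psi\circ\chi)=(\psi_t-\ii\kappa^2\psi_{yy})\circ\chi+(\chi_t-\ii\la\chi_{xx})\,\psi_y\circ\chi .
\end{equation}

\subsection{The equation for the highest derivative}

From now on $\cK\subset\cO$ is a compact convex set containing $0$. We call a solution \emph{$(\cK,R)$-bounded} if $\bu$ takes values in $\cK$ and $\|u\|_{L^\infty H^{n+1}}\le R$. Implicit constants may depend on $\cK$, $R$ and the equation. Functions of $(x,\bu)$ are evaluated along the solution, and the subscripts $x,t$ denote total derivatives.

For both values of $n$ there is a smooth function $\Phi(x,\bu)$ such that
\begin{equation}\label{eqw}
p_t=\del_xG+b+P*p=Aw_x+\Phi+P*p,\qquad w_t=\del_x(Aw_x+\Phi)+P*w .
\end{equation}
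The time derivatives of the entries of $\bu$ other than $w$ are $O(1+|w_x|)$. Hence, for every smooth $\Theta(x,\bu)$,
\begin{equation}\label{chain}
\Theta_t=\del_x\big(\Theta_w[Aw_x]\big)+O(1+|w_x|^2).
\end{equation}
This holds for all $(\cK,R)$-bounded solutions. Indeed $w\in L^\infty H^1$, $w_t\in L^\infty H^{-1}$, and $H^1$ acts on $H^{-1}$ by multiplication, so the chain rule follows by mollification.

If Hypothesis \ref{H2} holds and $u(t)\in\cX$, then $\mu(u(t))=0$ by density. We set $\gamma:=\frac12\del_x^{-1}\tr(A^{-1}B)$. By \eqref{chain},
\begin{equation}\label{gamma}
\gamma_x=\tfrac12\tr(A^{-1}B),\qquad |\gamma|\lesssim1,\qquad |\gamma_t|\lesssim1+\|w_x\|_\infty .
\end{equation}

We fix $s_0>n+5/4$, $\sigma:=s_0-n$ and $0<\e<\min(\sigma-5/4,1/2)$.

\section{Strichartz estimates}\label{sec:str}

\begin{lemma}\label{lemstr}
Let $c_0\le a(t)\le c_0^{-1}$ and $\psi_t=\ii a(t)\psi_{yy}+F$ on $[0,T]\times\T$. For every $\Lambda\ge1$,
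\[
\|\psi\|_{L^4L^\infty}\lesssim_{c_0}\Lambda^{1/4}\big(\|\psi\|_{L^\infty L^2}+\Lambda^{-1}\|\psi_y\|_{L^\infty L^2}+\Lambda^{-1}\|F\|_{L^4L^2}\big).
\]
\end{lemma}

\begin{proof}
After a change of the time variable we may take $a=1$. Van der Corput's second derivative estimate \cite[Theorem 2.2]{GK} gives
\[
\Big|\sum_{|k|\le L}e^{\ii(ky-k^2t)}\Big|\lesssim L|t|^{1/2}+|t|^{-1/2}\lesssim|t|^{-1/2}\qquad\text{for } 0<|t|\le1/L .
\]
Suppose that $\psi$ has spectrum in $|k|\le L$, and let $I$ be an interval of length at most $1/L$. The $TT^*$ argument, the Hardy--Littlewood--Sobolev inequality and Duhamel's formula give
\[
\|\psi\|_{L^4(I;L^\infty)}\lesssim\|\psi\|_{L^\infty L^2}+\|F\|_{L^1(I;L^2)}\le\|\psi\|_{L^\infty L^2}+L^{-3/4}\|F\|_{L^4(I;L^2)} .
\]
Summing the fourth powers over $O(L)$ intervals, we get
\[
\|\psi\|_{L^4L^\infty}\lesssim L^{1/4}\|\psi\|_{L^\infty L^2}+L^{-3/4}\|F\|_{L^4L^2}.
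\]
For general $\psi$, apply this to the frequencies $|k|\le\Lambda$ and to each block $L/2<|k|\le L$, $L=2^j\Lambda$, $j\ge1$. Such a block contributes $O\big(L^{-3/4}(\|\psi_y\|_{L^\infty L^2}+\|F\|_{L^4L^2})\big)$, which is summable.
\end{proof}

\begin{prop}[{\bf Gain of regularity}]\label{str}
Assume Hypothesis \ref{H1}. Let $u$ be an $H^{s_0}$-solution on $[0,T]$ with $\bu$ in $\cK$ and $\|u\|_{L^\infty H^{s_0}}\le M$. Then $\|w\|_{L^4C^{1+\e}}\le C(\cK,M)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $M$. Let $\Delta_N$ and $S_N$ be smooth Littlewood--Paley operators with spectrum in $N/2\le|k|\le2N$ and $|k|\le2N$, and let $w_N:=\Delta_Nw$. Let $\alpha\in[3/4,1)$ and suppose that $Y(t):=1+\|w(t)\|_{C^\alpha}$ belongs to $L^4(0,T)$. We claim that for large dyadic $N$
\begin{equation}\label{claim}
\|w_N\|_{L^4L^\infty}\lesssim\Lambda^{1/4}N^{-\sigma}(1+\|Y\|_{L^4}),\qquad\Lambda:=N^{2-\alpha}.
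\end{equation}
This gives a bound for $w$ in $L^4C^{\alpha'}$ for every non-integer $\alpha'<\sigma-\frac12+\frac\alpha4$. This last number exceeds $\alpha+(\sigma-\frac54)$ and tends to $\sigma-\frac14>1+\e$ as $\alpha\to1$. We can start from $\alpha=3/4$, since $H^\sigma\subset C^{3/4}$. So finitely many applications of \eqref{claim} prove the proposition.

\emph{Step 1: regularization of the coefficient.} We have $\|A\|_{C^\alpha}\lesssim Y$ and $\|A\|_{H^\sigma}+\|\Phi\|_{H^\sigma}\lesssim1$. By convexity, $A_N:=\cH_{N^{-2}}A$ stays in a fixed compact subset of $\mathcal C$. Moreover
\begin{equation}\label{AN}
\begin{gathered}
\|A-A_N\|_\infty\lesssim N^{-\alpha}Y,\qquad \|\del_xA_N\|_\infty\lesssim\min(N,N^{1-\alpha}Y),\\
\|\del_xA_N\|_2\lesssim1,\qquad\|\del_x^2A_N\|_\infty\lesssim\Lambda Y .
\end{gathered}
\end{equation}
By \eqref{chain}, $A_t=\del_x(cw_x)+r$ with $\|c\|_{H^1}+\|r\|_1\lesssim1$. Thus $\del_tA_N=q_x+\cH_{N^{-2}}r$, where $q:=\cH_{N^{-2}}(cw_x)$ is bounded in $L^2$. With $k=k_{N^{-2}}$, an integration by parts gives
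\[
\del_x^jq(x)=\int_\R\big[k^{(j+1)}(x-y)c(y)-k^{(j)}(x-y)c'(y)\big]\big(w(y)-w(x)\big)dy=O(N^{j+1-\alpha}Y),\qquad j=0,1 .
\]
Since $\|\cH_{N^{-2}}r\|_\infty\lesssim N$, we obtain $\|\del_tA_N\|_\infty\lesssim\Lambda Y$.

Let $\la_N,\ell_N$ be associated with $A_N$, and let $\kappa,\chi$ be given by \eqref{chi} with $\la=\la_N$. For a smooth function $\Psi$ on $\mathcal C$, an integration by parts yields
\[
\Big|\del_t\int_0^x\Psi(A_N)dx'\Big|\lesssim\|q\|_\infty+\|\del_xA_N\|_2\|q\|_2+\|r\|_1\lesssim N^{1-\alpha}Y,\qquad 0\le x\le2\pi .
\]
Therefore $\chi_x\sim1$, $\kappa\sim1$ and $|\chi_t|+|\chi_{xx}|\lesssim N^{1-\alpha}Y$.

\emph{Step 2: localization in frequency.} Let $W:=(1-S_{N/8})w_x$, so that $\|W\|_2\lesssim N^{1-\sigma}$ and $\Delta_NW=\del_xw_N$. By \eqref{eqw},
\[
\del_tw_N-A_N\del_x^2w_N=[\del_x\Delta_N,A]W+\del_x\Delta_N(A\,S_{N/8}w_x)+(A-A_N)\del_x^2w_N+\del_x\Delta_N\Phi+P*w_N .
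\]
The kernel of $\del_x\Delta_N$ shows that the commutator has norm $O(N^{1-\alpha}Y)$ on $L^2$. In the second term only frequencies $\ge N/4$ of $A$ contribute, and $\|S_{N/8}w_x\|_\infty\lesssim N^{1-\alpha}Y$. With \eqref{AN}, all five terms are $O(\Lambda YN^{-\sigma})$ in $L^2$.

\emph{Step 3: reduction to constant coefficients.} Define $\psi$ by $\psi\circ\chi=\ell_Nw_N$. By Step 1,
\[
|\del_x\ell_N|\lesssim\min(N,N^{1-\alpha}Y),\qquad |\del_t\ell_N|+|\del_x^2\ell_N|\lesssim\Lambda Y .
\]
Hence $\|\psi\|_2\lesssim N^{-\sigma}$ and $\|\psi_y\|_2\lesssim N^{1-\sigma}$. By Step 2 and \eqref{flat}, $\|\psi_t-\ii\kappa^2\psi_{yy}\|_2\lesssim\Lambda YN^{-\sigma}$. Since $\Lambda\ge N$ and $\|w_N\|_\infty\sim\|\psi\|_\infty$, Lemma \ref{lemstr} gives \eqref{claim}.
\end{proof}

\section{Energy estimates}\label{sec:en}

In this section Hypotheses \ref{H1} and \ref{H2} are in force. All constants depend on the solutions only through $\cK$ and $R$.

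\subsection{The difference of two solutions}

\begin{prop}\label{diff}
Let $u,\tilde u$ be $(\cK,R)$-bounded $H^{s_0}$-solutions on $[0,T]$, with $u(t)\in\cX$. Set $Z:=1+\|w\|_{C^{1+\e}}+\|\tilde w\|_{C^{1+\e}}$. Then
\[
\|u(t)-\tilde u(t)\|_{H^{n-1}}\le C\exp\Big(C\int_0^tZ^2dt'\Big)\|u(0)-\tilde u(0)\|_{H^{n-1}} .
\]
\end{prop}

\begin{proof}
By Proposition \ref{str}, $Z\in L^4(0,T)$. Set
\[
h:=u-\tilde u,\qquad\eta:=\del_x^{n-1}h,\qquad D:=\|h\|_{H^{n-1}},\qquad\delta:=|\bu-\tilde\bu| .
\]
We call \emph{negligible} any quantity that is $O(Z^2D^2)$. We have $\|\eta_{xx}\|_\infty\le Z$ and
\[
\int|\eta_x|^4\le3\int|\eta||\eta_x|^2|\eta_{xx}|\le3\|\eta\|_2\|\eta_x\|_4^2\|\eta_{xx}\|_\infty .
\]
The lower entries of $\bu-\tilde\bu$ are bounded, so
\begin{equation}\label{GN4}
\|\eta_x\|_4^2\le\|\delta\|_4^2\lesssim ZD .
\end{equation}
Let $\bar A,\bar B$ be the averages of $A,B$ over the segment from $\tilde\bu$ to $\bu$. Then $\bar A\in\mathcal C$, and we let $\bar\la,\bar J,\bar g$ be associated with it. All these are smooth functions of $(x,\bu,\tilde\bu)$. Subtracting the equations $p_t=\del_xG+b+P*p$, we find
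\begin{equation}\label{eqeta}
\eta_t=\del_x(\bar A\eta_x)+\bar B\eta_x+f,\qquad\|f\|_2\lesssim ZD .
\end{equation}
Below $v$ stands for $w$ or $\tilde w$, and $A_v$ for $A(x,\bu)$ or $A(x,\tilde\bu)$ accordingly. Note that $A_v-\bar A=O(\delta)$.

\emph{Step 1: the quadratic energy.} Let $E_0:=\int e^\gamma\bar g(\eta,\eta)\,dx$, where $\gamma$ is associated with $u$. Since $\eta\in L^\infty H^2$ and $\eta_t\in L^\infty L^2$, we may differentiate $E_0$, interpreting integrals as $H^{-1}$--$H^1$ pairings when needed. Using \eqref{gamma} and $\bar g(\eta_x,\bar A\eta_x)=0$, we get, up to negligible terms,
\[
E_0'=\int e^\gamma\big[\bar g_t(\eta,\eta)-2\bar g_x(\eta,\bar A\eta_x)\big]+2\int e^\gamma\bar g(\eta,X\eta_x),\qquad X:=\bar B-\gamma_x\bar A .
\]
The last integral is negligible. For the symmetric part of $\bar g(\cdot,X\cdot)$ this follows by integrating by parts. For the skew part, \eqref{skew} and \eqref{gamma} give
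\[
\tr(\bar JX)=\bar\la\big(\tr(A^{-1}B)-\tr(\bar A^{-1}\bar B)\big)=O(\delta),
\]
and $\int\delta|\eta||\eta_x|\lesssim ZD^2$ by \eqref{GN4}. By \eqref{der}, the first integral equals
\[
\int\omega\big(\eta,\big[e^\gamma\bar J_t+\del_x(e^\gamma\bar\la\bar J_x\bar J)\big]\eta\big).
\]
Let $\bar J_v[\xi]$ be the derivative of $\bar J$ with respect to the entry $v$, in the direction $\xi$. As in \eqref{chain},
\[
e^\gamma\bar J_t=\sum_v\del_x\big(e^\gamma\bar J_v[A_vv_x]\big)+O(Z^2).
\]
We may replace $A_v$ by $\bar A=\bar\la\bar J$ here. Indeed, after an integration by parts the error is $O(Z\int\delta|\eta||\eta_x|)$, which is negligible. Also, $\bar J_x-\sum_v\bar J_v[v_x]$ is a smooth function of $(x,\bu,\tilde\bu)$. Therefore
\begin{equation}\label{E0diff}
E_0'=\sum_v\int\sT_v(v_{xx};\eta,\eta)\,dx+O(Z^2D^2),
\end{equation}
where
\[
\sT_v(\xi;\zeta,\zeta'):=e^\gamma\bar\la\,\omega(\zeta,\Gamma_v[\xi]\zeta'),\qquad\Gamma_v[\xi]:=\bar J_v[\bar J\xi]+\bar J_v[\xi]\bar J .
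\]
By \eqref{der}, $\Gamma_v[\xi]$ is trace free, so $\sT_v$ is symmetric in $\zeta,\zeta'$. Since $\bar J^2=-1$, we have $\Gamma_v[\bar J\xi]=\Gamma_v[\xi]\bar J$. Hence $\bar J$ can be moved freely among the three arguments of $\sT_v$. The form $\sS_v(\xi;\zeta,\zeta'):=-\bar\la^{-1}\sT_v(\bar J\xi;\zeta,\zeta')$ is thus symmetric in $\zeta,\zeta'$ and satisfies
\begin{equation}\label{ST}
\sS_v(\bar A\xi;\zeta,\zeta')=\sS_v(\xi;\bar A\zeta,\zeta')=\sT_v(\xi;\zeta,\zeta').
\end{equation}

\emph{Step 2: the cubic correction.} For $0<\tau\le\tau_0\le1$ let $V:=\cH_\tau v_{xx}$ and $\eta^\tau:=\cH_\tau\eta$. Define
\[
\mathcal N_v:=\int_0^{\tau_0}\!\!\int\sS_v(V;\eta^\tau,\eta^\tau)\,dx\,d\tau,\qquad\mathcal T_v(\tau):=\int\sT_v(V;\eta^\tau,\eta^\tau)\,dx .
\]
Since $v$ is bounded in $H^1\subset C^{1/2}$ and $\|v_x\|_{C^\e}\lesssim Z$,
\begin{equation}\label{V}
\|V\|_\infty\lesssim\tau^{-3/4},\qquad\|\del_x^jV\|_\infty\lesssim\tau^{-(j+1-\e)/2}Z,\quad j=0,1 .
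\end{equation}
Thus $|\mathcal N_v|\lesssim\tau_0^{1/4}\|\eta\|_2^2$. We fix $\tau_0$, depending on $\cK$ and $R$, so that $E_0+\sum_v\mathcal N_v\sim\|\eta\|_2^2$.

We next show that
\begin{equation}\label{R12}
\begin{aligned}
\del_tV&=A_v\del_\tau V+R_1,&\qquad\|R_1\|_\infty&\lesssim\tau^{-1+\e/2}Z^2,\\
\del_t\eta^\tau&=\bar A\del_\tau\eta^\tau+R_2,&\|R_2\|_2&\lesssim\tau^{-1/2}ZD .
\end{aligned}
\end{equation}
By \eqref{eqw}, $R_1=[\del_x^3\cH_\tau,A_v]v_x+\del_x^3\cH_\tau\Phi+P*V$, with $\Phi$ evaluated along the same solution as $v$. Both $A_v$ and $\Phi$ are $O(Z)$ in $C^{1+\e}$, which handles the last two terms. The commutator is
\[
\int_\R k_\tau'''(x-y)\big(A_v(y)-A_v(x)\big)v_x(y)\,dy .
\]
Here $(A_v(y)-A_v(x))v_x(y)=(y-x)\,\del_xA_v(x)v_x(x)+O(Z^2|x-y|^{1+\e})$. Since $\int zk_\tau'''(z)dz=0$, the bound on $R_1$ follows.

By \eqref{eqeta}, $R_2=[\del_x\cH_\tau,\bar A]\eta_x+\cH_\tau(\bar B\eta_x+f)$. The commutator equals
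\[
\int_\R\big[k_\tau''(x-y)\big(\bar A(y)-\bar A(x)\big)-k_\tau'(x-y)\bar A_x(y)\big]\eta(y)\,dy,
\]
and the bracket is bounded by an integrable function of $x-y$ of mass $O(\tau^{-1/2}Z)$. Writing $\bar B\eta_x=\del_x(\bar B\eta)-\bar B_x\eta$, we obtain the bound on $R_2$.

\emph{Step 3: the cancellation.} By \eqref{ST} and \eqref{R12},
\[
\del_t\int\sS_v(V;\eta^\tau,\eta^\tau)=\del_\tau\mathcal T_v+I_1+I_2+I_3,
\]
where
\begin{gather*}
I_1:=\int\sS_v(R_1;\eta^\tau,\eta^\tau)+2\sS_v(V;R_2,\eta^\tau),\qquad I_2:=\int(\del_t\sS_v)(V;\eta^\tau,\eta^\tau),\\
I_3:=\int\sS_v\big((A_v-\bar A)V_{xx};\eta^\tau,\eta^\tau\big).
\end{gather*}
Each $I_j$ is $O(\tau^{-1+\e/2}Z^2D^2)$. For $I_1$ this follows from \eqref{V} and \eqref{R12}. For $I_2$, \eqref{chain} and \eqref{gamma} give $\del_t\sS_v=\del_x\sS^1+\sS^2$ with $\sS^1=O(Z)$ and $\sS^2=O(Z^2)$. Integrating by parts,
\[
|I_2|\lesssim\big(Z\|V_x\|_\infty+Z\tau^{-1/2}\|V\|_\infty+Z^2\|V\|_\infty\big)\|\eta\|_2^2 .
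\]
We use the second bound in \eqref{V} for the first two terms, and the first bound for the last one. In $I_3$ we integrate by parts once and use \eqref{GN4}:
\[
|I_3|\lesssim\|V_x\|_\infty\big(Z\|\eta\|_2^2+\|\delta\|_4\|\eta_x\|_4\|\eta\|_2\big)\lesssim\|V_x\|_\infty ZD^2 .
\]
These bounds are integrable in $\tau$ and $t$. Moreover $\mathcal T_v(\tau_0)=O(D^2)$, and $\mathcal T_v(\tau)\to\int\sT_v(v_{xx};\eta,\eta)$ as $\tau\to0$, boundedly in $t$. Hence $\mathcal N_v$ is absolutely continuous and
\[
\mathcal N_v'=-\int\sT_v(v_{xx};\eta,\eta)+O(Z^2D^2).
\]
By \eqref{E0diff}, $(E_0+\sum_v\mathcal N_v)'$ is negligible.

For $n=1$ we have $D=\|\eta\|_2$, and Gronwall's lemma concludes. For $n=2$ we add $\|h\|_2^2$ to the energy. Its derivative is negligible, because $h_t=\del_x(\bar A\eta)-\bar A_x\eta+O(|h|+|\eta|)+P*h$ and $h_x=\eta$.
\end{proof}

\subsection{High Sobolev norms}

Let $m\ge3$ be an integer, let $u$ be a smooth $(\cK,R)$-bounded solution with $u(t)\in\cX$, and set $Z:=1+\|w_x\|_\infty$. Constants may now depend on $m$. We call \emph{negligible} any quantity that is $O(Z^2\|u\|_{H^{m+n}}^2)$.

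A \emph{coefficient} is a smooth function of $(x,\gamma,\bu)$. A \emph{monomial} is the product of a coefficient and of $r\ge0$ \emph{factors}, which are components of $\del_x^{a_1}w,\dots,\del_x^{a_r}w$ with all orders $a_i\ge1$. Its \emph{weight} is $\sum a_i$ and its \emph{excess} is $\sum(a_i-1)$. We write $[d,e]$ for any finite sum of monomials of weight at most $d$ and excess at most $e$. Both indices add under products, and $\del_x[d,e]=[d+1,e+1]$. For a coefficient $c$ and $a\geq0$, \eqref{eqw} and \eqref{gamma} give
\begin{equation}\label{rules}
c_x=[1,0],\qquad c_t=[2,1]+O(Z),\qquad\del_t\del_x^aw=A\del_x^{a+2}w+[a+2,a]+P*\del_x^aw .
\end{equation}

\begin{lemma}\label{harm}
The integral of a monomial of class $[2m+2,2m-2]$ with at least two factors is negligible.
\end{lemma}

\begin{proof}
If one order exceeds $m$, the bound on the excess forces the others to be at most $m-1$. Integrating by parts then lowers the top order. It preserves the class and does not reduce the number of factors. So we may assume that all $a_i\le m$.

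For $1\le a\le m$ and $\frac{a-1}{m-1}\le\theta\le\frac am$ one has
\[
\|\del_x^aw\|_{2/\theta}\lesssim Z^{a-m\theta}\|w\|_{H^m}^\theta .
\]
At the two endpoints this is the Gagliardo--Nirenberg inequality, based on $\|w_x\|_\infty$ and on $\|w\|_\infty$ respectively. The other values follow by H\"older's inequality.

Let $d$ be the weight. If $d\ge2m$, then $\sum\frac{a_i-1}{m-1}\le2\le\sum\frac{a_i}m$, so we can choose the $\theta_i$ with $\sum\theta_i=2$. H\"older's inequality gives the bound $Z^{d-2m}\|w\|_{H^m}^2$, and $d-2m\le2$. If $d<2m$, the choice $\theta_i=a_i/m$ gives $\|w\|_\infty^{r-d/m}\|w\|_{H^m}^{d/m}\lesssim\|w\|_{H^m}^2$, since $r\geq2$.
\end{proof}

Let $\eta:=\del_x^mw$. Expanding $\del_x^{m+2}G+\del_x^{m+1}b$ by the chain rule, we find
\begin{equation}\label{top}
\eta_t=A\eta_{xx}+\big((m+2)A_x+B\big)\eta_x+Q+P*\eta .
\end{equation}
Here $Q$ is a sum of monomials of weight at most $m+2$, all of whose orders are at most $m$. The part of $Q$ without factors vanishes at $\bu=0$, since $G$ and $b$ do. We set
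\[
\rho:=\la^{m+1}e^\gamma,\qquad E_m:=\int\rho\,g(\eta,\eta)\,dx\sim\|\eta\|_2^2 .
\]

\begin{lemma}\label{crit}
Up to negligible terms, $E_m'$ is a finite sum of integrals of monomials with three factors, of orders $a_1,a_2\in[2,m]$ and $a_3=m$, where $a_1+a_2=m+2$.
\end{lemma}

\begin{proof}
We integrate by parts the term containing $\eta_{xx}$ and use $g(\eta_x,A\eta_x)=0$. This gives
\[
E_m'=\int(\rho g)_t(\eta,\eta)+2\int\mathfrak m(\eta,\eta_x)+2\int\rho\,g(\eta,Q+P*\eta),
\]
where
\[
\mathfrak m(\xi,\zeta):=\rho\,g(\xi,X\zeta)-\rho\,g_x(\xi,A\zeta),\qquad X:=(m+1)A_x+B-\frac{\rho_x}\rho A .
\]
By \eqref{skew}, \eqref{der} and \eqref{gamma},
\[
\tr(JX)=-2(m+1)\la_x-\la\tr(A^{-1}B)+2\la\rho_x/\rho=0 .
\]
So $\mathfrak m$ is symmetric, and $2\int\mathfrak m(\eta,\eta_x)=-\int\mathfrak m_x(\eta,\eta)$ with $\mathfrak m_x=[2,1]$.

The terms containing $P*\eta$, the term $O(Z)$ of \eqref{rules}, or the part of $Q$ without factors are negligible. All other terms are monomials of weight at most $2m+2$. They have at least two factors, one of order $m$, and no order above $m$. Those of excess at most $2m-2$ are negligible by Lemma \ref{harm}. The remaining ones have exactly three factors and weight $2m+2$, which is the stated form.
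\end{proof}

\begin{prop}\label{high}
If $m$ is a positive multiple of $3$, then
\[
\|u(t)\|_{H^{m+n}}\le C\exp\Big(C\int_0^tZ^2dt'\Big)\|u(0)\|_{H^{m+n}} .
\]
\end{prop}

\begin{proof}
Let $z_a:=\ell\,\del_x^aw$, $z_a^+:=z_a$ and $z_a^-:=\ol{z_a}$. For a complex coefficient $c$ set
\[
I_c^\pm\big[X_1^{a_1}X_2^{a_2}X_3^{a_3}\big]:={\rm Re}\int c\,z_{a_1}z_{a_2}z_{a_3}^\pm\,dx,\qquad a_i\ge1 .
\]
We extend this linearly to real polynomials divisible by $\mathsf e_3$, where $\mathsf e_1,\mathsf e_2,\mathsf e_3$ are the elementary symmetric polynomials in $X_1,X_2,X_3$. By Lemma \ref{crit}, up to negligible terms $E_m'$ is a finite sum of terms $I_c^\pm[\mathsf q]$, where $\mathsf q$ is a monomial of degree $2m+2$ with all exponents in $[2,m]$.

\emph{Step 1: two rules.} Let $\mathsf p$ be homogeneous and divisible by $\mathsf e_3$. If $\mathsf p$ has degree $2m+1$, then
\begin{equation}\label{rule1}
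I_c^\pm[\mathsf e_1\mathsf p]\ \text{ is negligible.}
\end{equation}
Indeed, expand $0=\int\del_x(c\,z_{a_1}z_{a_2}z_{a_3}^\pm)$. The terms in which $\del_x$ falls on $c$ or on $\ell$ are of class $[2m+2,2m-2]$, and Lemma \ref{harm} applies.

Now let $\mathsf p$ have degree $2m$ and all exponents in $[1,m]$. Order the exponents of one of its monomials as $a\le a'\le a''$, so that $a+3/4\le m$. By Sobolev embedding and interpolation,
\begin{equation}\label{small}
|I_c^\pm[\mathsf p]|\lesssim\sum\|w\|_{H^{a+3/4}}\|w\|_{H^{a'}}\|w\|_{H^{a''}}\lesssim\|w\|_{H^1}^{1+\theta}\|w\|_{H^m}^{2-\theta},\qquad\theta:=\frac1{4(m-1)} .
\end{equation}
Moreover, up to negligible terms,
\begin{equation}\label{rule2}
\frac d{dt}I_c^\pm[\mathsf p]=I_{\ii\la c}^\pm\big[(X_1^2+X_2^2\pm X_3^2)\,\mathsf p\big].
\end{equation}
To see this, note that the integrand is of class $[2m,2m-3]$ and use \eqref{rules}. The terms $A\del_x^{a+2}w$ give the right hand side, since $\ell A=\ii\la\ell$. The terms $[2,1]$ and $[a+2,a]$ give monomials covered by Lemma \ref{harm}. The terms $O(Z)$ and $P*\del_x^aw$ are estimated as in \eqref{small}.

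\emph{Step 2: construction of the corrections.} We claim that each term $I_c^\pm[\mathsf q]$ equals $\frac d{dt}I^\pm_{c/(\ii\la)}[\mathsf p]$ up to negligible terms, for some $\mathsf p$ as in \eqref{rule2}.

For the minus sign we use the identity
\[
X_1^2+X_2^2-X_3^2=-2X_1X_2+\mathsf e_1(X_1+X_2-X_3).
\]
By \eqref{rule1} and \eqref{rule2} we can take $\mathsf p:=-\mathsf q/(2X_1X_2)$.

For the plus sign, $I_c^+[\mathsf q]$ does not change if $\mathsf q$ is symmetrized. The symmetrization is $\mathsf e_3\mathsf q_1$, where $\mathsf q_1$ is symmetric of degree $2m-1$, hence a polynomial in $\mathsf e_1,\mathsf e_2,\mathsf e_3$. Since $3$ does not divide $2m-1$, it contains no pure power of $\mathsf e_3$. As $X_1^2+X_2^2+X_3^2=\mathsf e_1^2-2\mathsf e_2$, we can write
\[
\mathsf q_1=\mathsf e_1\mathsf q_2+(X_1^2+X_2^2+X_3^2)\,\mathsf q_3
\]
with $\mathsf q_2,\mathsf q_3$ homogeneous. We take $\mathsf p:=\mathsf e_3\mathsf q_3$, modified as follows. If an exponent of one of its monomials exceeds $m$, say that of $X_3$, the other two add up to at most $m-1$. We then replace one factor $X_3$ by $-X_1-X_2$, and repeat. This changes $\mathsf p$ by a multiple of $\mathsf e_1\mathsf e_3$ and brings all exponents into $[1,m]$. The claim follows from \eqref{rule1} and \eqref{rule2}.

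\emph{Step 3: conclusion.} Let $E$ be $E_m+C_0\|u\|_2^2$ minus the sum of these corrections. By \eqref{small}, interpolation and Young's inequality, $E\sim\|u\|_{H^{m+n}}^2$ if $C_0=C_0(\cK,R,m)$ is large. Since $\|u_t\|_2\lesssim\|u\|_{H^{n+1}}$, we obtain $|E'|\lesssim Z^2E$, and Gronwall's lemma concludes.
\end{proof}

\section{Local existence}\label{sec:loc}

\begin{lemma}[{\bf Smooth solutions}]\label{smooth}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $u_0\in\cX$ be smooth, with $\bu_0(\T)\subset\cK$. Then \eqref{NLS} has a unique smooth solution, with values in $\cX$, on an interval whose length depends only on $\cK$ and on a bound for $\|u_0\|_{H^{n+6}}$.
\end{lemma}

\begin{proof}
Add $-\nu\del_x^4u$, $0<\nu\le1$, to the right hand side of \eqref{NLS}. For $k\ge n+1$ the original right hand side is locally Lipschitz from $H^k$ to $H^{k-2}$. For $t\le 1$, the operator $e^{-\nu t\del_x^4}$ has norm $O((\nu t)^{-1/2})$ from $H^{k-2}$ to $H^k$. A contraction argument gives a smooth solution in $\cX$. It persists while its Sobolev norms stay bounded and $\bu$ stays in a compact subset of $\cO$.

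We differentiate $E_m$ along this solution. The part of $u_t$ coming from \eqref{NLS} produces the terms of Lemma \ref{crit}. By the Gagliardo--Nirenberg inequality, the cubic ones are $O(\|w_{xx}\|_\infty\|w\|_{H^m}^2)$. The viscosity adds a term bounded by $C(\|u\|_{C^{n+4}})$ to $(\rho g)_t$, and it adds the term
\[
-2\nu\int\rho\,g(\eta,\del_x^4\eta)\le-c\nu\|\eta_{xx}\|_2^2+C\nu\|\eta_{xx}\|_2\|\eta\|_{H^1}\le C\|\eta\|_2^2 .
\]
So, for every $m\geq3$ and while $\bu$ stays in a fixed compact neighborhood of $\cK$,
\[
\frac d{dt}\big(E_m+\|u\|_2^2\big)\le C_m(\|u\|_{C^{n+4}})\big(E_m+\|u\|_2^2\big),
\]
uniformly in $\nu$. For $m=6$ this estimate closes, since $H^{n+6}\subset C^{n+4}$. It also bounds $\bu_t$. This gives a lifespan independent of $\nu$, on which all Sobolev norms are uniformly bounded. We let $\nu\to0$ by compactness. Uniqueness follows from Proposition \ref{diff}.
\end{proof}

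\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Choose $r_0>0$ and $\cK$ so that $\cK$ contains the closed $2r_0$-neighborhood of $\cK_0$, and let $R:=R_0+1$. Let $\Pi_j$ be the projector on the frequencies $|k|\le2^j$, and $\Pi_{-1}:=0$. There is $j_0$, depending only on $R_0$ and $r_0$, such that $\Pi_ju_0$ and its first $n$ derivatives stay within distance $r_0$ of $\bu_0$ for $j\ge j_0$. Let $u^j$ be the maximal smooth solution with datum $\Pi_ju_0$.

\emph{Step 1: bounds under a bootstrap assumption.} Let $M>R_0$, to be chosen. By Proposition \ref{str} and H\"older's inequality there is $T=T(\cK,M)$ with the following property: any two solutions on a subinterval of $[0,T]$, with $\bu$ in $\cK$ and $H^{s_0}$ norm at most $M$, satisfy $\int Z^2dt\le1$.

Fix $j_1\ge j_0$ and $T'\le T$. Suppose that on $[0,T']$ the solutions $u^j$, $j_0\le j\le j_1$, exist, are $(\cK,R)$-bounded, and have $H^{s_0}$ norm at most $M$. Given $s\ge s_0$, pick a multiple $m$ of $3$ with $k:=m+n\ge s+1$, and set
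\[
c_j^2:=\sum_{l\ge0}2^{-2|j-l|}\|(\Pi_l-\Pi_{l-1})u_0\|_{H^s}^2 .
\]
Then $\sum c_j^2\lesssim\|u_0\|_{H^s}^2$, $c_{j+1}\sim c_j$ and $\|\Pi_ju_0\|_{H^k}\lesssim2^{j(k-s)}c_j$. Let $h^{j_0}:=u^{j_0}$, and $h^j:=u^j-u^{j-1}$ for $j>j_0$. Propositions \ref{high} and \ref{diff} give, on $[0,T']$,
\[
\|h^j\|_{H^k}\lesssim2^{j(k-s)}c_j,\qquad\|h^j\|_{H^{n-1}}\lesssim2^{j(n-1-s)}c_j,
\]
with constants \emph{independent of $M$}. For $j=j_0$ the second bound follows from the first. Hence $\|(\Pi_l-\Pi_{l-1})h^j\|_{H^s}\lesssim2^{-|j-l|}c_j$. Young's inequality for sequences yields, for $j_0\le j\le j'\le j_1$,
\begin{equation}\label{env}
\|u^j\|_{L^\infty H^s}\le C_s\|u_0\|_{H^s},\qquad\|u^{j'}-u^j\|_{L^\infty H^s}\le C_s\Big(\sum_{l>j}c_l^2\Big)^{1/2},
\end{equation}
where $C_s\geq1$ does not depend on $M$, $j_1$ or $T'$.

\emph{Step 2: closing the bootstrap.} Take $M:=2C_{s_0}R_0$. Then \eqref{env} with $s=s_0$ improves the bound $M$ to $M/2$. Since $\|\del_tu^j\|_2\lesssim1$, interpolation gives
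\[
\|u^j(t)-u^j(0)\|_{H^{n+1}}\le C(M)\,t^{1-(n+1)/s_0}.
\]
After decreasing $T$, this strictly improves the $(\cK,R)$-boundedness. Proposition \ref{high} with $m=6$ and Lemma \ref{smooth} allow us to continue each $u^j$ beyond $T'$. By continuity, the bootstrap assumption holds with $T'=T$, for every $j_1$. The time $T$ depends only on $s_0,R_0,\cK_0$ and the equation.

\emph{Step 3: existence and uniqueness.} By \eqref{env}, $u^j$ converges in $C([0,T];H^s)$ to a solution $u$ with values in $\cX$, which satisfies the first bound in \eqref{bounds}. The equation gives $u\in C^1([0,T];H^{s-2})$. The second bound follows from Proposition \ref{diff}. Any other $H^{s_0}$-solution is $(\cK',R')$-bounded for some $\cK',R'$, so Propositions \ref{str} and \ref{diff} give uniqueness.

\emph{Step 4: continuity.} Let $u_{0,i}\to u_0$ in $\mathcal B^s$. The corresponding sequences $(c_j)$ converge in $\ell^2$, so their tails are uniformly small. By \eqref{env}, $u_i^j\to u_i$ in $C([0,T];H^s)$ as $j\to\infty$, uniformly in $i$. For fixed $j$, the sequence $u_i^j$ converges to $u^j$ in $C([0,T];H^{n-1})$ and is bounded in $C([0,T];H^k)$. Hence it converges in $C([0,T];H^s)$, and therefore $u_i\to u$ in that space.
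\end{proof}

\section{Non-existence}\label{sec:non}

\begin{proof}[{\bf Proof of Theorem \ref{nonex}}]
Let $m:=\lfloor s\rfloor-n\ge3$, and fix $\theta\in(0,1)$ with $m+n+\theta>s$. Consider data of the form
\[
u_0=u_*+f\,\xi_0,\qquad \mu(u_0)\neq0,
\]
where $u_*$ is smooth, $\xi_0=(1,0)$, and $f\in H^s\setminus H^{m+n+\theta}$ is real valued. Such data are dense in the set of the statement. Suppose that $u$ is an $H^s$-solution on $[0,T]$ with such a datum; negative times are treated by reversing time. After decreasing $T$, $\mu(u(t))$ stays away from $0$. We write $\equiv$ for equality up to a term in $L^\infty L^2$.

Since $w\in L^\infty H^3$, equation \eqref{eqw} gives $w_t\in L^\infty H^1$ and $w_{tt}\in L^\infty H^{-1}$. The same holds for every smooth function of $(x,\bu)$. These bounds justify the computations below.

\emph{Step 1: diagonalization.} Formula \eqref{top} holds in the sense of distributions. In each monomial of $Q$ at most one factor has order $m$, and the others are bounded, so $Q\equiv0$. Thus $z:=\ell\,\del_x^mw$ satisfies
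\[
z_t\equiv\ii\la z_{xx}+\beta_1z_x+\beta_2\ol{z_x},
\]
where $\beta_1,\beta_2$ are defined by
\[
\ell X\ell^{-1}\zeta=\beta_1\zeta+\beta_2\ol\zeta,\qquad X:=(m+2)A_x+B-2A\ell^{-1}\ell_x .
\]
We have $\beta_j\in L^\infty H^2$ and $\del_t\beta_j\in L^\infty L^2$. Now $\tr(JX)=-2\,{\rm Im}\,\beta_1$, and $\tr(\ell^{-1}\ell_x)=0$ because $|\det\ell|=1$. So \eqref{skew} and \eqref{der} give
\begin{equation}\label{imb}
\la^{-1}\,{\rm Im}\,\beta_1=(m+2)\la_x/\la+\tfrac12\tr(A^{-1}B).
\end{equation}
The function $z':=\ell\,\del_x^{m-1}w\in L^\infty H^1$ satisfies $z'_t\equiv\ii\la z_x$ and $z'_{xx}\equiv z_x$. Hence
\[
\varphi:=z+\frac{\beta_2}{2\ii\la}\,\ol{z'}\qquad\text{satisfies}\qquad\varphi_t\equiv\ii\la\varphi_{xx}+\beta_1\varphi_x .
\]

\emph{Step 2: reduction to constant coefficients.} Let $\kappa,\chi$ be as in \eqref{chi}, and write $\varphi=\psi_1\circ\chi$. By \eqref{flat},
\[
\del_t\psi_1\equiv\ii\kappa^2\del_y^2\psi_1+a\,\del_y\psi_1,\qquad a\circ\chi=\beta_1\chi_x+\ii\la\chi_{xx}-\chi_t .
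\]
Here $a\in L^\infty H^2$. Also $a_t\in L^\infty L^2$, because $\chi_{xxt},\chi_{tt}\in L^\infty L^2$. Let $a_0(t)$ be the mean of $a$, and let $\Gamma:=\del_y^{-1}a/(2\ii\kappa^2)$. Then $\Gamma$, $\Gamma_t$, $\Gamma_y$ and $\Gamma_{yy}$ are bounded, so $\psi:=e^\Gamma\psi_1\in L^\infty L^2$ solves
\[
\psi_t=\ii\kappa^2\psi_{yy}+a_0\psi_y+F,\qquad F\in L^\infty L^2 .
\]
By $\la\chi_x^2=\kappa^2$ and \eqref{imb},
\[
{\rm Im}\,a_0=\frac{\kappa^2}{2\pi}\int_\T\Big(\frac{{\rm Im}\,\beta_1}\la+\frac{\chi_{xx}}{\chi_x}\Big)dx=\frac{\kappa^2}{4\pi}\,\mu(u(t)).
\]

\emph{Step 3: one-sided smoothing.} Let $\Pi$ be the projector on the frequencies $k$ with $k\mu(u_0)<0$. For these $k$, the symbol $-\ii\kappa^2k^2+\ii ka_0$ has real part at least $c|k|$, with $c>0$. Solving backwards from time $T$, we get
\[
|\hat\psi(0,k)|\le e^{-c|k|T}|\hat\psi(T,k)|+\int_0^Te^{-c|k|t}|\hat F(t,k)|\,dt .
\]
By Minkowski's inequality, the part of $\Pi\psi(0)$ with $|k|\sim N$ is $O(1/N)$ in $L^2$. Hence $\Pi\psi(0)\in H^\theta$.

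On the other hand, $\psi(0)-\phi f_1\in H^1$, where $f_1:=(\del_x^{m+n}f)\circ\chi^{-1}$ is real and $\phi:=e^\Gamma\,(\ell\xi_0)\circ\chi^{-1}\in H^2$ does not vanish. The commutator $[\Pi,\phi]$ maps $L^2$ to $H^1$. Indeed its matrix entries are bounded by $|\hat\phi(k-l)|$ and vanish unless $|k|\le|k-l|$, while $\sum|k||\hat\phi(k)|<\infty$. So $\phi\,\Pi f_1\in H^\theta$, and thus $\Pi f_1\in H^\theta$. Since $f_1$ is real, $f_1\in H^\theta$. This gives $f\in H^{m+n+\theta}$, a contradiction.
\end{proof}

\end{document}
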